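# Rank-finiteness for pivotal fusion categories of rank five and for quadratic categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are finitely many pivotal fusion categories of rank five, and finitely many quadratic fusion categories with a given group of invertible objects. In arbitrary rank, we bound a spherical fusion category in terms of its second largest formal codegree. We also prove rank-finiteness when the dimensions lie in a fixed number field of odd degree.

## 1. Introduction

All categories are over $\mathbb C$ and are counted up to tensor equivalence. Ostrik [O1] asked whether there are only finitely many fusion categories of each rank.

**Known results.** The answer is yes for weakly integral categories [ENO, Prop. 8.38], modular categories [BNRW], and braided categories [JMNR]. Without such hypotheses it is known in rank two [O1], and for pivotal categories in ranks three [O2] and four. Rank four was completed recently by Dong, Palcoux and Plessis [DPP], after work in [La, EIP].

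A fusion category is *quadratic*, or generalized near-group, if its group $G$ of invertible objects acts transitively on the noninvertible simple objects. Near-group and Haagerup–Izumi categories are examples. To my knowledge, finiteness for fixed $G$ was known only for particular groups, even in the near-group case; see [La, EIP, Sc1, MY, SWY].

**New results.**

**Theorem A.** There are finitely many pivotal fusion categories of rank five. The same holds in rank six if the Grothendieck ring is noncommutative.

**Theorem B.** For every finite group $G$, there are finitely many quadratic fusion categories with group of invertible objects $G$. No pivotal or unitary structure is assumed.

**Theorem C.** For every $\Lambda$, there are finitely many spherical fusion categories in which every formal codegree, except that of the Frobenius–Perron character, is at most $\Lambda$.

**Theorem D.** Fix a number field with no real quadratic subfield, for instance one of odd degree. In each rank, there are finitely many spherical fusion categories whose dimensions lie in that field.

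The proofs give no explicit bounds. The general question remains open, including the commutative case of rank six.

**Method.** Blasco [Bl] obstructs near-group rings using the Galois conjugate of the unit inside $I(\mathbf 1)$, together with the automorphism $\zeta\mapsto\zeta^2$. This automorphism turns sums of twists into sums of squared twists, which are controlled by second Frobenius–Schur indicators. A related argument appears in [SWY].

The idea requires all twists to have odd order. We prove an analogue of Frobenius' theorem for Drinfeld centers (Theorem 2). It shows that, in a suitable hypothetical infinite family, enough twists have odd order to run Blasco's argument modulo a large prime. A gcd bound of Corvaja and Zannier reduces Theorem C to such families.

## 2. Background

Let $\mathcal C$ be spherical of rank $r$, with simple dimensions $d_X$, and put $D=\sum d_X^2$. The field $K=\mathbb Q(d_X:X\text{ simple})$ is real and abelian. Its Galois group $\Gamma$ has order at most $r$. Write $\operatorname{Nm}$ for the norm from $K$.

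Make the simple objects an orthonormal basis of $K_0(\mathcal C)\otimes\mathbb C$. Each irreducible representation $E$ of this algebra has a dimension $n_E$, a character $\psi_E$, and a *formal codegree* $f_E$, defined by $\sum_X|\psi_E(X)|^2=n_Ef_E$. Its central idempotent is $e_E=f_E^{-1}\sum_X\psi_E(X^*)X$. The coefficient of $\mathbf 1$ in an element $x$ is $\sum_E\psi_E(x)/f_E$. In particular,
$$\sum_E n_E/f_E=1.\tag{1}$$
The $f_E$ are algebraic integers, are at least $1$, and are permuted by Galois conjugation.

Let $\mathcal Z$ be the Drinfeld center and $F:\mathcal Z\to\mathcal C$ the forgetful functor. Let $s=S/D$ be its symmetric unitary $S$-matrix, and let $T=\operatorname{diag}(\theta_Y)$, of order $N$. Our convention is $(sT)^3=s^2$. For simple $X,Y\in\mathcal Z$ put
$$u_Y=s_{\mathbf 1Y}=d_Y/D,\qquad \chi_Y(X)=s_{XY}/u_Y.$$
The $\chi_Y$ are the characters of $K_0(\mathcal Z)$. Their values, and the numbers $1/u_Y$, are algebraic integers. If $L_x$ is the matrix of multiplication by $x$ and $\Delta_x=\operatorname{diag}(\chi_Y(x))$, then $L_x=s^{-1}\Delta_xs$. See [EGNO] for these facts.

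We use the following results.

**(F1)** [O2, Thms. 2.5, 2.13]. The simple summands $A_E$ of the induced unit $I(\mathbf 1)$ are indexed by the $E$. They have twist $1$ and $u_{A_E}=1/f_E$, and $F(Y)$ acts on $E$ by the scalar $\chi_{A_E}(Y)$. Thus $f_E\in K$ and $f_E\mid D$, which gives
$$\operatorname{FPdim}\mathcal C\le\operatorname{Nm}(\operatorname{FPdim}\mathcal C)\le \operatorname{Nm}D.\tag{2}$$
For $\sigma\in\Gamma$, the object $B_\sigma=A_{\sigma\circ\dim}$ therefore satisfies $s_{B_\sigma Y}=\sigma(u_Y)$. So $\chi_Y(B_\sigma)=\sigma(u_Y)/u_Y$ is a unit of norm one.

**(F2)** [NS2, DLN]. The matrices $s,T$ have entries in $\mathbb Q(\zeta_N)$. They are the images of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under a representation $\rho$ of $SL_2(\mathbb Z/N)$. For $\sigma:\zeta_N\mapsto\zeta_N^a$, the matrix
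$$G_a=\rho(\operatorname{diag}(a,a^{-1}))=\sigma(s)s^{-1}$$
is a signed permutation matrix. Hence there is a permutation $Y\mapsto Y^\sigma$ with $\sigma(s_{YZ})=\pm s_{Y^\sigma Z}$ and $\theta_{Y^\sigma}=\theta_Y^{a^2}$. The sign is independent of $Z$.

**(F3)** [NS2, §§2, 5]. For $X\in\mathcal C$, simple $Y\in\mathcal Z$ and $n\ge1$, the number
$$\nu_n^Y(X)=\sum_Z s_{YZ}\,\theta_Z^n\dim\operatorname{Hom}(F(Z),X)$$
is the trace of an operator on $\operatorname{Hom}(F(Y),X^{\otimes n})$ whose $n$th power is $\theta_Y^{-1}$. The usual indicators are $\nu_n=\nu_n^{\mathbf 1}$.

**(F4)** [Sc2]. For every character $\chi$ of $\Gamma$, with conductor $\mathfrak f(\chi)$,
$$\Big|\sum_{\sigma\in\Gamma}\chi(\sigma)/\sigma(D)\Big|\le\mathfrak f(\chi)^{-1/2}.$$

**(F5)** [CZ]. Fix a number field and $\delta>0$. For multiplicatively independent units $x,y$, the ideal $(x-1,y-1)$ has norm $O(\max(\operatorname{Ht}x,\operatorname{Ht}y)^\delta)$. Here $\operatorname{Ht}$ is the multiplicative height.

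**(F6)** [Sz]. Fix a unit of a number field that is not a root of unity. For every large $n$, there is a prime ideal modulo which it has order exactly $n$.

**Conventions.** An algebraic number is *$q$-integral* if it is integral at every prime above the rational prime $q$. We fix $\varphi\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that squares every root of unity of odd order.

By Ocneanu rigidity [ENO], finitely many fusion categories have Frobenius–Perron dimension below a given bound. A *sequence* will mean a sequence of spherical fusion categories of fixed rank with $\operatorname{FPdim}\mathcal C\to\infty$. We suppress its index, pass to subsequences freely, and discard initial terms. *Constant* means independent of the term. In particular, we always assume that the $n_E$ are constant and that each $f_E$ is bounded or tends to infinity.

The first lemma is Landau's argument.

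**Lemma 1.** In any sequence, some bounded $f_E$ has an unbounded Galois conjugate.

*Proof.* Otherwise the bounded $f_E$ are algebraic integers of bounded degree with bounded conjugates, so we may take them constant. By (1), the sum of $n_E/f_E$ over the remaining $E$ is constant. But this sum is positive and tends to zero. ∎

## 3. A Frobenius theorem for Drinfeld centers

**Theorem 2.** Let $q$ be a prime and write $N=q^aN'$ with $q\nmid N'$. If $\Pi$ is a spectral projection of $T^{q^a}$, then the entries of $s^{-1}\Pi s$ are $q$-integral.

For $\mathcal C=\operatorname{Rep}G$ one has $(s^{-1}T^ns)_{\mathbf{11}}=|\{g:g^n=1\}|/|G|$. So the theorem recovers Frobenius' result that the $q$-part of $|G|$ divides the number of $q$-elements. The proof extends the indicator congruence behind the Cauchy theorems of [KSZ, NS1, BNRW].

*Proof.* Put $U=sTs^{-1}$. Apply (F3) to the spherical category $\mathcal Z$, whose center is $\mathcal Z\boxtimes\mathcal Z^{\rm rev}$, with $Y=V\boxtimes W^*$. It says that
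$$(sT^nL_XT^{-n}s^{-1})_{VW}=(U^n\Delta_XU^{-n})_{VW}$$
is the trace of an operator on a space of dimension $(L_X^n)_{VW}$. The $n$th power of this operator is $\omega=\theta_W/\theta_V$. For $n=1$ we get, by linearity,
$$U\Delta_xU^{-1}=T^{-1}L_xT.\tag{3}$$

Fix a prime of $\overline{\mathbb Q}$ above $q$, and take congruences modulo it. Let $\mathcal O$ be the corresponding valuation ring of $\mathbb Q(\zeta_N)$. Choose a power $n>1$ of $q$ with $n\equiv1\pmod{N'}$. Then $c^n\equiv c$ for all $c\in\mathcal O$.

In particular, every $n$th root of $\omega$ is congruent to $\omega$. Hence
$$U^n\Delta_xU^{-n}\equiv T^{-1}L_x^nT\tag{4}$$
when $x$ is simple. The $L_X$ commute and $n$ is a power of $q$, so (4) extends to all $x\in K_0(\mathcal Z)\otimes\mathcal O$.

Let $e$ be the idempotent with $\Delta_e=\Pi$, so that $L_e=s^{-1}\Pi s$. Suppose its coefficients are not all in $\mathcal O$. Then there is $c\equiv0$ in $\mathcal O$ such that $x=ce$ has coefficients in $\mathcal O$ and $x\not\equiv0$.

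In $SL_2(\mathbb Z/N)=SL_2(\mathbb Z/q^a)\times SL_2(\mathbb Z/N')$, the matrix $U^{n-1}$ comes from the first factor and $T^{q^a}$ from the second. So $U^{n-1}$ commutes with $\Delta_x=c\Pi$, and the left sides of (3) and (4) are equal. Thus
$$x\equiv x^n=c^{n-1}x\equiv0,$$
a contradiction. ∎

## 4. A lemma on Gauss sums

For a premodular category put $\tau_k=\sum_Yd_Y^2\theta_Y^k$.

**Lemma 3.** Let $\mathcal N$ be a modular category with positive dimensions. If $|\tau_2|^2=\dim\mathcal N$, then all its dimensions are rational.

*Proof.* Use the notation $s,T,\chi,L$ for $\mathcal N$. Bantay's formula (see [NS1]) is
$$\nu_2(Y)=\frac1{\dim\mathcal N}\sum_{i,j}N_{ij}^Y\,d_id_j\,\theta_i^2\theta_j^{-2}.\tag{5}$$
The left side is $\pm1$ if $Y$ is self-dual, and $0$ otherwise. The hypothesis gives
$$\sum_Yd_Y\nu_2(Y)=1.\tag{6}$$
Square (6) modulo $2$ and pair the non-self-dual objects with their duals. This gives $\dim\mathcal N\equiv1\pmod 2$. The order of $T$ divides $(\dim\mathcal N)^3$ by [Et], so it is odd.

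Next we show that $\nu_2(Y)\ge0$, an observation going back to Bantay [Ba]. Let $W$ satisfy $\chi_W=\varphi^{-1}\circ\dim$. Then $\varphi^{-1}(d_id_j/\dim\mathcal N)=s_{iW}s_{jW}$, and $s_{iW}=s_{i^*W}$ is real. Put $z_i=\theta_is_{iW}$. Applying $\varphi^{-1}$ to (5) gives
$$\nu_2(Y)=\langle L_Yz,z\rangle=\sum_V\chi_V(Y)\,|(sTs)_{VW}|^2=\sum_V\chi_V(Y)\,|s_{VW}|^2=(L_Y)_{WW}\ge0.$$
The third equality is the modular relation.

By (6), $\mathbf 1$ is now the only self-dual simple object. Every Galois conjugate of $\dim$ is invariant under duality, so it equals $\chi_V$ for a self-dual $V$. Hence it equals $\dim$. ∎

## 5. Quadratic dimension fields

When $K$ is quadratic, write $x\mapsto x'$ for its conjugation. Put $\mathbf d=(d_X)_X\in\mathbb R^r$, with $\mathbf 1$ as the first simple object.

**Proposition 4.** There is no sequence in which $\dim=\operatorname{FPdim}$, the field $K$ is quadratic, and the plane spanned by $\mathbf d,\mathbf d'$ is constant.

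*Proof.* Suppose there is one. Note that all $u_Y$ are positive.

**Step 1: constants.** The vectors $\mathbf d,\mathbf d'$ are orthogonal. The projection of $\mathbf 1$ onto their plane is the constant rational vector $\pi=\mathbf d/D+\mathbf d'/D'$. Thus
$$t=|\pi|^2=1/D+1/D'$$
is a positive rational constant. Since $1/D'-1/D\to t$, (F4) bounds the conductor of $K$. So we may take $K=\mathbb Q(\sqrt c)$ constant, with $c$ squarefree.

Let $B=B_\sigma$ for the nontrivial $\sigma\in\Gamma$, and put $\varepsilon=d_B=D/D'$. Let $\varepsilon_0>1$ generate the norm-one units modulo $\pm1$. Then
$$D=(1+\varepsilon)/t,\qquad\varepsilon=\varepsilon_0^j,\qquad j\to\infty.$$

Choose a constant nonzero rational vector $b$ in the plane, orthogonal to $\pi$. Then $\mathbf d=\pi/t+\lambda b$ with $\lambda\in K$. Put $\kappa=1/(t|b|^2)>0$. From $\langle\mathbf d,\mathbf d'\rangle=0$ and $|\mathbf d|^2=D$ we get
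$$\lambda\lambda'=-\kappa,\qquad\varepsilon=\lambda^2/\kappa=-\lambda/\lambda'.\tag{7}$$

For simple $Y\in\mathcal Z$ put
$$a_Y=u_Y+u_Y',\qquad v_Y=u_Y-u_Y',\qquad\eta_Y=u_Y'/u_Y.$$
By (F1), $a=s(\mathbf 1+B)$ and $v=s(\mathbf 1-B)$, and $\eta_Y$ is a unit of norm one.

The rational numbers $a_Y=\langle\pi,F(Y)\rangle$ have bounded denominators, and $\sum a_Y^2=2$. So $\Sigma=\{Y:a_Y\ne0\}$ has bounded size. Identify it with a fixed set and take the $a_Y$ constant. On $\Sigma$ we have $u_Y=a_Y/(1+\eta_Y)$.

We may assume that for each $Y\in\Sigma$, either $\eta_Y$ is constant or $|\eta_Y|$ tends to $0$ or $\infty$. Let $\Sigma_\infty$ consist of the objects of the second kind. Define a rational vector $m$, supported on $\Sigma_\infty$, by
$$m_Y=\lim v_Y=\begin{cases}a_Y,&\eta_Y\to0,\\-a_Y,&|\eta_Y|\to\infty.\end{cases}$$

If $Y\notin\Sigma$, then $1/u_Y$ is an algebraic integer of trace zero. So $v_Y=2/(k\sqrt c)$ for a positive integer $k$. Consequently all $v_Y$ with $Y\notin\Sigma_\infty$ lie in a fixed compact set $\Omega\subset\mathbb Q\sqrt c$.

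**Step 2: $(sm)_Z=0$ whenever $\theta_Z$ has even order.**

First, $D$ has bounded valuation at each prime $\mathfrak p\mid2$ of $K$. Indeed, suppose $\varepsilon_0^j\equiv-1\pmod{\mathfrak p^k}$ with $k\ge3$. The orders of $\varepsilon_0$ modulo $\mathfrak p^k$ and $\mathfrak p^3$ have the same $2$-part, namely that of $2j$. Their ratio is a power of $2$, so they are equal. Since $\varepsilon_0$ is not a root of unity, this bounds $k$.

Let $\Pi$ project onto the simple objects whose twist has odd order, and put $P=s^{-1}\Pi s$. By (F2), $\Pi$ commutes with every $G_a$, so $P$ is rational. By Theorem 2, $P$ is integral at every odd prime. Also $D^2P$ has algebraic integer entries. Therefore the entries of $P$ lie in $2^{-w}\mathbb Z$ for a constant $w$. As $P$ is an orthogonal projection, each row has at most $4^w$ nonzero entries, taken from a fixed finite set.

We have $Pv=v$, since $sv=\mathbf 1-B^*$ is supported on objects of twist $1$. Suppose $Pm\ne m$ for infinitely many terms. In each such term choose a row of $P-1$ that does not annihilate $m$.

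Pass to a subsequence on which the entries of this row on $\Sigma_\infty$ are constant, as is the list of its other nonzero entries. Arrange also that the corresponding coordinates of $v$ converge. The row annihilates $v$. In the limit, its part on $\Sigma_\infty$ contributes a nonzero rational number. The rest contributes a rational combination of elements of $\Omega$, which lies in $\mathbb Q\sqrt c$. These cannot sum to zero.

Hence $Pm=m$, that is, $\Pi sm=sm$.

**Step 3: a large prime.** By (F6), choose a prime of $K$ modulo which $\varepsilon_0$ has order $2j$. Its residue characteristic $q$ tends to infinity. Since $\varepsilon_0'=\varepsilon_0^{-1}$, the order is $2j$ at every prime above $q$. From now on, $\equiv$ means congruence modulo every prime of $\overline{\mathbb Q}$ above $q$. Thus
$$\varepsilon\equiv-1,\qquad D\equiv0.$$
Nonzero constants are eventually units at these primes.

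Put $\Sigma_\pm=\{Y:\eta_Y=\varepsilon^{\pm1}\}\subset\Sigma_\infty$. We claim that
$$\text{for }Y\in\Sigma:\quad u_Y\text{ is not }q\text{-integral}\iff Y\in\Sigma_+\cup\Sigma_-.\tag{8}$$
The implication from right to left is clear. Conversely, suppose $\eta_Y=\pm\varepsilon_0^i$ is congruent to $-1$ at a prime above $q$. Then $j\mid i$, so $\eta_Y=\pm\varepsilon^l$. We have $l\neq0$, because $a_Y\ne0$ and $q$ is odd. The number
$$d_Y=\frac{a_Y}{t}\cdot\frac{1+\varepsilon}{1+\eta_Y}$$
is a nonzero algebraic integer. Taking norms gives $|2\pm(\varepsilon^l+\varepsilon^{-l})|=O(\varepsilon)$, so $|l|=1$. The congruence then forces the sign $+$. This proves (8).

**Step 4: twists of odd order.** We have $Y\in\Sigma_+$ exactly when $d_Y$ is rational. In that case $a_Y=td_Y$ and $m_Y=-td_Y$.

Since $|d_Y'|\le d_Y$ for every simple $Y$, all summands of an object of rational dimension have rational dimension. So $\Sigma_+$ is the set of simple objects of a fusion subcategory $\mathcal A\subset\mathcal Z$, of constant integer dimension $h$.

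Let $\mathcal B$ be the centralizer of $\mathcal A$. By [Mü], $\dim\mathcal B=D^2/h$, the centralizer of $\mathcal B$ is $\mathcal A$, and
$$\sum_{Y\in\Sigma_+}d_Ys_{YZ}=\begin{cases}hu_Z,&Z\in\mathcal B,\\0,&Z\notin\mathcal B.\end{cases}\tag{9}$$
In particular, the Galois permutations of (F2) preserve the simple objects of $\mathcal B$.

Extend $\sigma$ to $\mathbb Q(\zeta_N)$. Since $u_{Y^\sigma}=\pm u_Y'$, the map $Y\mapsto Y^\sigma$ is a bijection $\Sigma_+\to\Sigma_-$. For $Y\in\Sigma_+$ we have $u_Y'>0$, so the sign in (F2) is $+$. Thus $s_{Y^\sigma Z}=\sigma(s_{YZ})$ and $m_{Y^\sigma}=td_Y$. For $Z\in\mathcal B$, equation (9) now gives
$$(sm)_Z=-th\,v_Z+\sum_{Y\in\Sigma_\infty\setminus(\Sigma_+\cup\Sigma_-)}m_Yu_Y\chi_Y(Z).$$
The last sum is $q$-integral by (8). Using Step 2 and $2u_Z=a_Z+v_Z$, we conclude:
$$\text{if }Z\in\mathcal B\text{ and }u_Z\text{ is not }q\text{-integral, then }\theta_Z\text{ has odd order.}\tag{10}$$

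The symmetric center of $\mathcal B$ is $\mathcal T=\mathcal A\cap\mathcal B$. Its twists are $\pm1$, hence $1$ by (8) and (10). So $\mathcal T$ is Tannakian. Put $h_0=\dim\mathcal T$, and let $\mathcal N$ be the modularization of $\mathcal B$ [Br].

The category $\mathcal N$ is modular with positive dimensions. The functor $\mathcal B\to\mathcal N$ preserves twists and dimensions, and sends $\sum d_ZZ$ to $h_0$ times the corresponding element of $\mathcal N$. Therefore
$$\dim\mathcal N=\frac{D^2}{hh_0},\qquad\tau_k(\mathcal N)=\frac{D^2}{h_0}\,g_k,\qquad\text{where }g_k=\sum_{Z\in\mathcal B}u_Z^2\theta_Z^k.\tag{11}$$

**Step 5: squaring the twists.** We claim that $g_2-\varphi(g_1)$ is $q$-integral.

An object $Z$ with $u_Z$ $q$-integral contributes a $q$-integral term. By (10), every other $Z$ contributes $(u_Z^2-\varphi(u_Z^2))\theta_Z^2$. This vanishes if $Z\notin\Sigma$, since then $u_Z^2$ is rational. The remaining objects form pairs $Z,Z^\sigma$ with $Z\in\mathcal T$. Both have twist $1$, and $u_Z^2+u_Z'^2$ is rational, so each pair contributes zero. This proves the claim.

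Multiplying by $D$ gives
$$Dg_2\equiv D\varphi(g_1).\tag{12}$$

We now compute both sides. By (9) and (F3),
$$Dg_k=\frac1h\sum_{Y\in\Sigma_+}\ \sum_{X\in\operatorname{Irr}\mathcal C}d_Y\,\nu_k^Y(X)\,d_X.\tag{13}$$
The set $\Sigma_+\cup\Sigma_-$ has bounded size and is stable under all Galois permutations. The number of squares in $(\mathbb Z/n)^\times$ tends to infinity with $n$. So by (F2), the twists on $\Sigma_+$ have bounded order, and we may take them constant.

For $k=1$, equation (13) shows that $Dg_1$ is the constant
$$\gamma=h^{-1}\sum_{Y\in\Sigma_+}d_Y^2\theta_Y^{-1}.$$
Since $D/\varphi(D)$ is $1$ or $\varepsilon$, we get $D\varphi(g_1)\equiv\pm\varphi(\gamma)$, with constant sign.

For $k=2$, observe that
$$\dim\operatorname{Hom}(F(Y),X\otimes X)=\dim\operatorname{Hom}(X^*\otimes F(Y),X)\le d_Y.$$
Thus each $\nu_2^Y(X)$ in (13) is a sum of boundedly many square roots of $\theta_Y^{-1}$. We may take it constant. Substituting $\mathbf d=\pi/t+\lambda b$, we can write
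$$Dg_2\mp\varphi(\gamma)=\alpha+\beta\lambda$$
with constant algebraic numbers $\alpha,\beta$. By (12), $\alpha+\beta\lambda\equiv0$.

Suppose $\beta\ne0$, and put $\omega=-\alpha/\beta$, so that $\omega\equiv\lambda$. By (7), $\lambda\equiv\lambda'$ and $\lambda^2\equiv-\kappa$. Hence $\omega$ is congruent to the rational number $(\lambda+\lambda')/2$ at every prime above $q$. So is each Galois conjugate $\tilde\omega$ of $\omega$.

The constants $\tilde\omega-\omega$ and $\omega^2+\kappa$ thus vanish modulo primes of arbitrarily large characteristic, so they are zero. Then $\omega$ is a rational number with negative square, which is impossible. Therefore $\beta=0$, and likewise $\alpha=0$. We have shown that
$$Dg_2=\pm\varphi(\gamma).$$

**Step 6: the contradiction.** Every modular category satisfies $|\tau_1|^2=\dim$. By (11), this says $|\gamma|^2=h_0/h$, which is rational. As $\gamma$ is cyclotomic, $|\varphi(\gamma)|=|\gamma|$. Hence
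$$|\tau_2(\mathcal N)|^2=|\tau_1(\mathcal N)|^2=\dim\mathcal N.$$
By Lemma 3, $\dim\mathcal N=D^2/(hh_0)$ is rational. This contradicts $D>D'>0$. ∎

## 6. Producing a quadratic subfield

**Proposition 5.** Consider a sequence with $K$ constant. Along a subsequence, there are $E_1,E_2$ such that $\xi=f_{E_2}/f_{E_1}$ lies in a quadratic subfield of $K$, and the ratio of its two conjugates tends to $0$ or $\infty$.

*Proof.* By (F1), $F(B_\sigma)$ acts on $E$ by the totally positive unit $c_E(\sigma)=f_E/\sigma(f_E)$. Put
$$H=\max_{E,\sigma,\tau}\ \sigma(f_E)/\tau(f_E),$$
and let $E_1$ attain the maximum. By Lemma 1, $H\to\infty$.

Let $J=\{E:c_E=c_{E_1}\}$ and $y=\sum_{E\in J}n_E/f_E$. The conjugates $\sigma(y)=c_{E_1}(\sigma)y$ lie in $(0,1]$ by (1). The ratio of the largest to the smallest is $H$. Hence $\operatorname{Nm}y\le1/H$.

For $E\notin J$, let $\mathfrak a_E\subset\mathcal O_K$ be the nonzero ideal generated by all $c_{E_1}(\sigma)-c_E(\sigma)$. For any choice of elements $\sigma_E\in\Gamma$, consider
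$$\prod_{E\notin J}\big(F(B_{\sigma_E})-c_E(\sigma_E)\big)\in K_0(\mathcal C)\otimes\mathcal O_K.$$
It acts by zero on every $E\notin J$, and by one common scalar on all $E\in J$. Its coefficient of $\mathbf 1$ is therefore
$$y\prod_{E\notin J}\big(c_{E_1}(\sigma_E)-c_E(\sigma_E)\big).$$
It follows that $y\prod\mathfrak a_E\subset\mathcal O_K$, and so $\prod\operatorname{Nm}\mathfrak a_E\ge H$. Choose $E_2\notin J$ with $\operatorname{Nm}\mathfrak a_{E_2}\ge H^{1/r}$.

Put $g(\sigma)=c_{E_1}(\sigma)/c_{E_2}(\sigma)=\sigma(\xi)/\xi$. These units have height $H^{O(1)}$ and are congruent to $1$ modulo $\mathfrak a_{E_2}$. By (F5), any two of them are eventually multiplicatively dependent. They are positive and not all $1$, so they generate an infinite cyclic group.

This group is $\Gamma$-stable, because $g(\tau\sigma)=\tau(g(\sigma))g(\tau)$. Its generator is irrational, so the kernel $\Gamma_0$ of the action has index two. The restriction of $g$ to $\Gamma_0$ is a homomorphism from a finite group to an infinite cyclic group, so it is trivial. Hence $\xi$ lies in the quadratic field $K^{\Gamma_0}$.

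For $\sigma\notin\Gamma_0$, the conjugates of $g(\sigma)\neq1$ are $g(\sigma)^{\pm1}$, and $|\operatorname{Nm}(g(\sigma)-1)|\ge H^{1/r}$. So $g(\sigma)$ tends to $0$ or $\infty$ along a subsequence. ∎

## 7. Proofs of the theorems

### Theorem D

A number field has finitely many subfields, so a counterexample gives a sequence with $K$ constant. Proposition 5 then produces a real quadratic subfield. ∎

### Theorem C

By (1), the sum of the $n_E$ over $E\ne\operatorname{FPdim}$ is at most $\Lambda$. So the rank is bounded, and a counterexample gives a sequence.

If the character $\dim$ were not Galois conjugate to $\operatorname{FPdim}$, then $\operatorname{Nm}D\le\Lambda^r$, contrary to (2). Replacing $\mathcal C$ by a Galois conjugate, we may assume $\dim=\operatorname{FPdim}$. Then $D\to\infty$, while $\sigma(D)\le\Lambda$ for $\sigma\ne1$.

*The field $K$ may be taken constant.* Identify $\Gamma$ with a fixed group, and let $x(\sigma)=\lim1/\sigma(D)$. This function vanishes only at the identity. We may assume that the conductor of each character of $\Gamma$ is bounded or tends to infinity. The characters of bounded conductor form a subgroup, and by (F4) the Fourier transform of $x$ is supported on it. So $x$ is invariant under translation by the annihilator of this subgroup. That annihilator must be trivial. Thus the conductor of $K$ is bounded.

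*The field $K$ is quadratic.* Each $\sigma(f_E)$ either lies in $[1,\Lambda]$ or equals $D$. For a given $E$, the latter occurs for at most one $\sigma$. Take $\xi$ from Proposition 5. Then $\sigma(\xi)>\Lambda$ for at most one $\sigma$, and $\sigma(\xi)<1/\Lambda$ for at most one $\sigma$. One of the two conjugates of $\xi$ eventually lies outside $[1/\Lambda,\Lambda]$, and it occurs for $|\Gamma|/2$ values of $\sigma$. Hence $|\Gamma|=2$.

*The plane of $\mathbf d,\mathbf d'$ may be taken constant.* The representations other than $\dim$ and $\dim'$ form a Galois-stable set with bounded codegrees. For these $E$, the algebraic integers $f_E$ and $\psi_E(X)$ have bounded degree and bounded conjugates. So we may take their idempotents $e_E$ constant. Then $\pi=\mathbf 1-\sum e_E$ is a constant rational element. Multiplication by $\pi$ is the orthogonal projection onto the plane. Its matrix entries have bounded denominators and absolute value at most $1$, so there are finitely many possible planes.

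This contradicts Proposition 4. ∎

### Theorem B

The sphericalization [ENO, Rem. 3.1] of a quadratic category is quadratic. It has twice as many invertible objects and twice the Frobenius–Perron dimension. So it suffices to treat spherical $\mathcal C$ with $n=|G|$ fixed. The rank is at most $2n$. By [ENO, Prop. 8.38], we may assume that $\operatorname{FPdim}\mathcal C$ is irrational.

A Galois conjugate of $\mathcal C$ is pseudo-unitary. This is due to Thornton [Th], and we include a proof. Let $X$ be a noninvertible simple object whose stabilizer in $G$ has order $e$. Put $d=\operatorname{FPdim}X$ and $\delta=d_X$. All noninvertible simple objects have dimension $\pm\delta$, and the elements of the stabilizer have dimension $1$. Decomposing $X\otimes X^*$ gives
$$d^2=e+kd,\qquad\delta^2=e+l\delta,$$
with integers $|l|\le k$. As $K=\mathbb Q(\delta)$ contains $\operatorname{FPdim}\mathcal C=n(1+d^2/e)$, it is quadratic. Since $D=n(1+\delta^2/e)$, we find
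$$\operatorname{Nm}(\operatorname{FPdim}\mathcal C)=n^2(4+k^2/e),\qquad\operatorname{Nm}D=n^2(4+l^2/e).$$
By (2), $|l|=k$. So $D$ is conjugate to $\operatorname{FPdim}\mathcal C$.

After Galois conjugation and a change of spherical structure [ENO, Prop. 8.23], we have $\dim=\operatorname{FPdim}$. The plane of $\mathbf d,\mathbf d'$ is then spanned by the sum of the invertible objects and the sum of the noninvertible simple objects. For fixed rank this plane is constant, so Proposition 4 applies. ∎

### Theorem A

Suppose first that there is a sequence of spherical categories, either of rank at most five or of rank six with noncommutative Grothendieck ring. Choose Galois conjugates so that $D$ is the largest of its conjugates. By (2), $D\to\infty$. By Theorem C, at least two codegrees tend to infinity. Put $x_E=\lim1/f_E$, so that $\sum n_Ex_E=1$.

By (F3), the moments $\mu_k=\sum_Yu_Y^2\theta_Y^k$ equal $D^{-1}\sum_Xd_X\nu_k(X)$. Thus $\mu_1=1/D$ and $|\mu_2|\le\sqrt{r/D}$. We use the same nonnegative polynomial as [DPP]:
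$$\sum_Yu_Y^2\,|1+\theta_Y+\theta_Y^2|^2=3+4\operatorname{Re}\mu_1+2\operatorname{Re}\mu_2\longrightarrow3.\tag{14}$$
The objects $A_E$ contribute $9\sum f_E^{-2}$. Hence $\sum x_E^2\le1/3$.

If the ring is noncommutative, the dimensions $n_E$ are $(1,2)$ or $(1,1,2)$. So exactly one codegree is bounded. By Lemma 1 it is irrational, so it does not belong to the unique two-dimensional representation. Then its limit $x_E$ equals $1$, a contradiction.

If the ring is commutative, at most three $x_E$ are nonzero, so $\sum x_E^2\ge1/3$. The objects $A_E$ therefore account for the entire limit in (14). It follows that
$$\|U^3\mathbf 1-\mathbf 1\|^2=\sum_Yu_Y^2\,|\theta_Y^3-1|^2\longrightarrow0,\qquad U=sTs^{-1}.$$

Regard $\rho$ as a representation of $SL_2(\widehat{\mathbb Z})$. Let $\mathfrak l=\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$, so that $\rho(\mathfrak l)=U^{-3}$. For $a\in\widehat{\mathbb Z}^\times$ with $a\equiv1\pmod3$, put
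$$\mathfrak g=\mathfrak l\;\mathfrak t^{-(2+a)/3}\;\mathfrak l\;\mathfrak t^{-(1+2a)/(3a)}\;\mathfrak l.$$
Its factors act successively on column vectors by
$$(a,0)\mapsto(a,3a)\mapsto(-1-a,3a)\mapsto(-1-a,-3)\mapsto(1,-3)\mapsto(1,0).$$
So $\mathfrak g\cdot\operatorname{diag}(a,a^{-1})$ is a power of $\mathfrak t$. Since $T$ fixes $\mathbf 1$ and $\rho$ is unitary,
$$\|G_a\mathbf 1-\mathbf 1\|=\|\rho(\mathfrak g)\mathbf 1-\mathbf 1\|\le3\,\|U^3\mathbf 1-\mathbf 1\|<1$$
for all late terms, uniformly in $a$.

As $G_a$ is a signed permutation matrix, it fixes $\mathbf 1$. By (F2), the automorphism $\zeta\mapsto\zeta^a$ then fixes every $u_Y$. So does complex conjugation, and hence all $u_Y$ are rational. In particular all $f_E$ are rational, contradicting Lemma 1.

Finally, let $\mathcal C$ be pivotal but not spherical. The ratios $d_X/d_{X^*}$ define a nontrivial tensor automorphism of the identity functor. This gives a faithful grading by a nontrivial group of order at most $r\le6$. Its trivial component $\mathcal C_0$ is spherical of rank at most five. So $\operatorname{FPdim}\mathcal C\le6\operatorname{FPdim}\mathcal C_0$ is bounded. ∎
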